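\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}

\title{The law of robustness for two-layer networks\\ without the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bubeck, Li and Nagaraj conjectured that a two-layer neural network with $k$ neurons can fit $n$ randomly labeled points of the sphere only if its Lipschitz constant is at least of order $\sqrt{n/k}$.
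Outside of a few special regimes, the known bounds lose a logarithmic factor, even for bounded weights.
We remove this factor whenever $k$ is at most polynomial in the dimension.
Our result covers (a) ReLU and every other piecewise linear activation, with arbitrary weights, (b) every Lipschitz activation, with arbitrary weights, if the Lipschitz constant is measured on all of $\R^d$, and (c) every Lipschitz activation, with polynomially bounded weights.
The proof has two parts.
We write the gradient of a smoothed network as an integral combination over randomly perturbed neurons, and we correlate the perturbations so that they respect cancellation between neurons while revealing only a bounded amount of information per weight.
\end{abstract}

\section{Introduction}

\subsection{The law of robustness}

Fix a Lipschitz function $\psi\colon\R\to\R$.
A \textbf{two-layer network} of width $k$ with activation $\psi$ is a function
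\[
f(x)=\sum_{j=1}^k a_j\,\psi(\langle w_j,x\rangle+b_j),
\qquad a_j,b_j\in\R,\quad w_j\in\R^d.
\]
By \textbf{generic data}, we mean points $x_1,\ldots,x_n$ drawn from the uniform probability measure $\omega$ on $S^{d-1}$, together with uniform labels $y_1,\ldots,y_n\in\{\pm1\}$, all independent.
We say $f$ \textbf{fits} the data if
\[
\frac1n\sum_{i=1}^n\big(f(x_i)-y_i\big)^2\leq\frac12.
\]
We write $\|f\|_{\Lip}$ for the Lipschitz constant of $f$ on $S^{d-1}$ in the geodesic metric.
This is at most the Lipschitz constant in the chordal metric, so our lower bounds apply to both.

Bubeck, Li and Nagaraj~\cite[Conjecture~1]{BLN} conjectured that with high probability, every network of width $k$ that interpolates generic data has Lipschitz constant at least
\begin{equation}
\label{eq.law}
c\sqrt{n/k}
\end{equation}
on the sphere.
In particular, a bounded Lipschitz constant should require a number of neurons proportional to $n$.
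They observed that \eqref{eq.law} is attained by a linear function when $k=1$ and $n\leq cd$, and by a network with activation $\operatorname{ReLU}(s)=s_+$ when $k=n$ is polynomial in $d$.
The lower bounds that we know of are as follows.

\begin{example}\
\label{ex.known}
\begin{itemize}
\item[(a)]
\textit{Special regimes.}
The paper~\cite{BLN} obtains \eqref{eq.law} for every activation when $n$ is of order $d$, for the quadratic activation, and for polynomial activations of degree $r$ when $k$ is of order $d^{r-1}$.
These results measure the Lipschitz constant on $\R^d$ or on the ball.
Shmalo~\cite{Shmalo} treats every Lipschitz activation at very small widths, under conditions relating $n$ and $d$.
\item[(b)]
\textit{Bounded weights.}
Bubeck and Sellke~\cite{BS} proved a law of robustness for general parametrized models; see also~\cite{WHZ}.
For two-layer networks with polynomially bounded weights, it gives the lower bound $c\sqrt{n/(k\log(knd))}$.
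\item[(c)]
\textit{Piecewise linear activations.}
For these activations, Shmalo~\cite{Shmalo} proved the bound in (b) with no restriction on the weights.
When $n$ is large compared to $kd^2\log(kd)$, he improves the logarithm to $\log(kd)$.
Its removal is left open there, including for ReLU.
\end{itemize}
\end{example}

The logarithm in (b) and (c) comes from a union bound over a net.
Neurons can nearly cancel each other, and so the net has to locate each of the $kd$ weights with polynomial precision.

\subsection{Integral combinations and main result}

To avoid such a net, we use integral combinations, which also appear in bilipschitz invariant theory.
Cahill, Iverson, Mixon and Willey~\cite{CIMW} study linear combinations of \textit{max filters}, which for the group $\{\pm I\}$ are the neurons $|\langle u,\cdot\rangle|$.
They use harmonic analysis on the sphere to express a target function exactly as an \textit{integral combination} over templates $u$, and they control the error of sampling this integral at the level of gradients.
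Their goal is to show that a linear layer on top of such neurons can do a lot.
We follow them in using harmonic analysis on the sphere, but to show that it cannot do too much.
For us, the target is the gradient of an arbitrary Lipschitz network, and we integrate over templates that are so spread out that a sample says little about the data.

\begin{theorem}[Main result]
\label{thm.main}
Fix integers $d\geq3$, $n,k\geq1$ and $p\geq2$, and one of the following settings:
\begin{itemize}
\item[(a)]
$\psi$ is continuous and piecewise linear with $K$ pieces, the weights are arbitrary, and $L(f):=\|f\|_{\Lip}$;
\item[(b)]
$\psi$ is Lipschitz, the weights are arbitrary, and $L(f)$ is the Lipschitz constant of $f$ on $\R^d$;
\item[(c)]
$\psi$ is Lipschitz, the weights satisfy $\Lip(\psi)\,|a_j|\,\|w_j\|\leq d^p$, and $L(f):=\|f\|_{\Lip}$.
\end{itemize}
Put $K:=1$ in (b) and (c), and suppose $Kk\leq d^p$.
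With probability at least $1-2e^{-n/8}-e^{-kd/6}$ over generic data, every such network $f$ of width $k$ that fits the data satisfies
\[
L(f)\geq\frac{c}{\sqrt{K\log p}}\cdot\sqrt{\frac nk},
\]
where $c>0$ is an absolute constant.
\end{theorem}

Part (a) proves the conjecture for ReLU networks of polynomial width, for every sample size.
In the same range, part (b) proves for every Lipschitz activation the version on $\R^d$ that is studied in Section~4 of~\cite{BLN}.
Since \eqref{eq.law} is trivial for $k\geq n$, this range covers all widths when $n$ is polynomial in $d$.
For larger widths, our constant deteriorates, though slowly.
Taking $p$ of order $2+\log k/\log d$ in (a) and (b) leaves at most an iterated logarithm of $k$ in place of the logarithms in Example~\ref{ex.known}.

\subsection{Lipschitz ridge sums and proof of main result}

A \textbf{ridge function} with direction $u\in S^{d-1}$ is a function on the sphere of the form $g(\langle u,\cdot\rangle)$.
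Let $\mathcal F(k,\kappa)$ denote the set of sums $f=f_1+\cdots+f_k$ of ridge functions such that
\[
\|f\|_{\Lip}\leq1
\qquad\text{and}\qquad
\|f_j\|_{\Lip}\leq\kappa\quad\forall\,j\in[k].
\]
The parameter $\kappa$ limits the amount of cancellation.
Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.
Most of the paper is spent on the following estimate.

\begin{theorem}
\label{thm.complexity}
Take integers $d\geq3$ and $p\geq2$, and suppose $k,\kappa\leq d^p$.
For every $\lambda\in[-1,1]^n$, independent uniform points $x_1,\ldots,x_n\in S^{d-1}$ satisfy
\[
\E\sup_{f\in\mathcal F(k,\kappa)}\sum_{i=1}^n\lambda_i\Big(f(x_i)-\int f\,d\omega\Big)
\leq C\sqrt{nk\log p}.
\]
\end{theorem}

Arbitrary weights are handled by the next lemma.

\begin{lemma}
\label{lem.cancel}
In settings (a) and (b) of Theorem~\ref{thm.main}, every network $f$ of width $k$ with $L(f)\leq1$ restricts to a member of $\mathcal F(2Kk,3Kk)$.
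\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\bar y$ be the mean of the labels, and put $\lambda_i:=y_i-\bar y\in[-2,2]$.
By Hoeffding's inequality, $|\bar y|\leq\frac12$ with probability at least $1-2e^{-n/8}$.
Condition on such labels, so that $\frac34n\leq\|\lambda\|^2\leq n$.
Since $\sum_i\lambda_i=0$ and $\sum_i\lambda_iy_i=\|\lambda\|^2$, every $f$ that fits the data satisfies
\begin{equation}
\label{eq.correlation}
\sum_{i=1}^n\lambda_i\Big(f(x_i)-\int f\,d\omega\Big)
\geq\|\lambda\|^2-\|\lambda\|\sqrt{n/2}
\geq\frac n8.
\end{equation}
The left-hand side is at most $\pi nL(f)$, and so $1/L(f)\leq8\pi\leq d^3$.
Thus $f/L(f)\in\mathcal F:=\mathcal F(2Kk,d^{p+3})$ in setting (c), and Lemma~\ref{lem.cancel} gives the same in settings (a) and (b).

The supremum over $\mathcal F$ of the left-hand side of \eqref{eq.correlation} is a $\sqrt n$-Lipschitz function on $(S^{d-1})^n$.
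By concentration on products of spheres~\cite{Ledoux}, it exceeds its mean by $\sqrt{nk}$ with probability at most $e^{-(d-2)k/2}\leq e^{-kd/6}$.
Outside of this event, Theorem~\ref{thm.complexity} gives $n/(8L(f))\leq C\sqrt{nKk\log p}$.
\end{proof}

Two parts of the original conjecture are not settled by Theorem~\ref{thm.main}.

\begin{problem}\
\begin{itemize}
\item[(a)]
Can the constant be made independent of $p$?
\item[(b)]
Does Theorem~\ref{thm.complexity} hold with $\kappa=\infty$?
This would remove the weight bound from Theorem~\ref{thm.main}(c).
\end{itemize}
\end{problem}

\subsection{Roadmap}

Section~\ref{sec.cancel} contains the short proof of Lemma~\ref{lem.cancel}.
In Section~\ref{sec.integral}, we smooth a ridge sum and write its gradient as an average of Taylor polynomials centered at perturbed directions.
These polynomials have bounded degree, and families of bounded degree cost no logarithm.
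Section~\ref{sec.covariance} is the heart of the paper.
It constructs the covariance of the perturbation.
We combine these ingredients in Section~\ref{sec.width} to prove Theorem~\ref{thm.complexity}.

\section{Cancellation between neurons and proof of Lemma~\ref{lem.cancel}}
\label{sec.cancel}

For setting (a), we use the fact that kinks on different hyperplanes cannot cancel.
This fact drives Section~4.2 of~\cite{CIMW}, and the form we need is due to Shmalo~\cite[Section~3]{Shmalo}.
We include the argument for completeness.

\begin{proof}[Proof of Lemma~\ref{lem.cancel}]
It suffices to write $f$ on the sphere as an affine function plus at most $Kk$ ridge functions that are $2$-Lipschitz.
Indeed, the affine function is then a $(2Kk+1)$-Lipschitz ridge function.

For (a), expand $\psi$ as an affine function plus a linear combination of $K-1$ translates of ReLU.
Use $s_+=s+(-s)_+$ to make all thresholds nonnegative and to merge terms with the same hyperplane.
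On the sphere, this expresses $f$ as an affine function plus at most $Kk$ terms $\alpha_j(\langle u_j,x\rangle-t_j)_+$, where $\|u_j\|=1$, $0\leq t_j<1$, and the hyperplanes $\{\langle u_j,x\rangle=t_j\}$ are distinct.
Since $d\geq3$, the $j$th hyperplane contains a point of the sphere that avoids the others.
At this point, the tangential gradient of $f$ jumps by a vector of length $|\alpha_j|(1-t_j^2)^{1/2}$, which is therefore at most $2$.
This length is also the Lipschitz constant of the $j$th term.

For (b), collect parallel neurons to write $f=\sum_jg_j(\langle u_j,\cdot\rangle)$ on $\R^d$, with each $g_j$ Lipschitz and the unit vectors $u_j$ pairwise nonparallel.
Fix $j$ and $h\in\R$, and select $w\perp u_j$ with $\langle u_l,w\rangle\neq0$ for all $l\neq j$.
For every $x\in\R^d$, the average
\[
\frac1R\int_0^R\big(f(x+hu_j+rw)-f(x+rw)\big)\,dr
\]
has absolute value at most $|h|$.
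The $j$th summand of $f$ contributes $g_j(s+h)-g_j(s)$, where $s=\langle u_j,x\rangle$.
Every other summand contributes the average of a fixed bounded function over an interval of length proportional to $R$, and changing $x$ only translates this interval.
Comparing two values of $x$ and letting $R\to\infty$ gives
\[
\big|\big(g_j(s+h)-g_j(s)\big)-\big(g_j(s'+h)-g_j(s')\big)\big|\leq2|h|
\qquad\forall\,s,s'\in\R.
\]
Thus any two values of $g_j'$ differ by at most $2$, and so $g_j$ is a linear function plus a $2$-Lipschitz function.
\end{proof}

\section{Integral combinations of ridge functions}
\label{sec.integral}

From here on, $\nabla$ denotes the tangential gradient on the sphere.

\subsection{Zonal averages}

A \textbf{zonal average} is an operator of the form
\[
\mathsf Tf(x)=\E f(x\cos\theta+v\sin\theta),
\]
where $v$ is a uniform unit vector in $x^\perp$, and $\theta\in[0,\pi]$ is an independent angle whose law does not depend on $x$.
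We call $\E\theta$ the \textbf{radius} of $\mathsf T$.
Compositions of zonal averages are zonal averages, and the radius is subadditive.

Since $\mathsf T$ commutes with rotations, it acts by a scalar on each space of spherical harmonics, and it sends each ridge function to a ridge function with the same direction.
It does not increase $\|\cdot\|_{\Lip}$, because two points at distance $\alpha$ are related by a rotation that moves no point farther than $\alpha$.
In particular, $\mathsf T$ maps $\mathcal F(k,\kappa)$ into itself.

One example is the heat operator $\mathsf H_t:=e^{t\Delta/2}$.
It satisfies $\E\cos\theta=e^{-t(d-1)/2}$, and so $\mathsf H_{\rho^2/d}$ has radius at most $2\rho$.
We also need a version of Jackson's theorem on the sphere; compare~\cite{NS}.

\begin{lemma}
\label{lem.jackson}
If $1/\rho$ is a positive integer, then there is a zonal average $\mathsf J_\rho$ of radius at most $41\rho$ whose range consists of polynomials of degree at most $d/\rho$.
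\end{lemma}

\begin{proof}
Put $M:=1/\rho$ and use the kernel $\phi(\theta):=(\sin(M\theta/2)/\sin(\theta/2))^{2d}$, which is a polynomial in $\cos\theta$ of degree $(M-1)d$.
The angle then has density proportional to $\phi(\theta)\sin^{d-2}\theta$.
On $[0,1/M]$, we have $\phi(\theta)\geq(2M/\pi)^{2d}$ and $\sin\theta\geq2\theta/\pi$, so the total mass is at least $(2/\pi)^{3d}M^{d+1}/d$.
Since $\phi(\theta)\leq(\pi/\theta)^{2d}$, the integral of $\theta\phi(\theta)\sin^{d-2}\theta$ over $\theta\geq40/M$ is at most $\pi^{2d}(M/40)^d/d$.
Thus $\E\theta\leq40/M+(\pi^5/320)^d/M\leq41/M$.
\end{proof}

The next lemma passes from function values to gradients.
Its proof is the rotation argument of Maurey and Pisier~\cite{Pisier}.

\begin{lemma}
\label{lem.rotation}
Let $\mathcal H$ be a set of smooth $1$-Lipschitz functions on $S^{d-1}$, let $\mathsf T$ be a zonal average of radius $r$, and take $\lambda\in\{\pm1\}^n$.
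If $x_i\in S^{d-1}$ are uniform and $z_i\in\R^d$ are standard Gaussian, all independent, then
\[
\E\sup_{h\in\mathcal H}\sum_{i=1}^n\lambda_i(h-\mathsf Th)(x_i)
\leq\frac{Cr}{\sqrt d}\,\E\sup_{h\in\mathcal H}\sum_{i=1}^n\langle\nabla h(x_i),z_i\rangle.
\]
\end{lemma}

\begin{proof}
Put $x^\varphi:=x\cos\varphi+v\sin\varphi$ and $v^\varphi:=v\cos\varphi-x\sin\varphi$.
Then
\[
(h-\mathsf Th)(x)=-\E_{v,\theta}\int_0^\theta\langle\nabla h(x^\varphi),v^\varphi\rangle\,d\varphi.
\]
For uniform $x$ and fixed $\varphi$, both pairs $(x^\varphi,\pm v^\varphi)$ have the law of $(x,v)$.
Moving the supremum inside, we bound the left-hand side of the lemma by $r\,\E\sup_h\sum_i\langle\nabla h(x_i),v_i\rangle$.
The projection of $z_i$ onto $x_i^\perp$ is distributed as $v_i$ times an independent length of mean at least $c\sqrt d$.
Jensen's inequality now gives the result.
\end{proof}

\subsection{Derivatives in isotropic directions}

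A Lipschitz bound on the sphere says nothing about radial derivatives.
We get around this by differentiating along complex lines that lie in the complexified sphere.
An \textbf{isotropic frame} is a set $\mathcal N$ of vectors $(e\pm\mathrm ie')/\sqrt2$, one from each of several disjoint pairs $\{e,e'\}$ in an orthonormal basis of $\R^d$.
We write $\mathcal E\leq\R^d$ for the span of these pairs.
The set $\mathcal N$ is orthonormal, and $\nu^\top\nu'=0$ for all $\nu,\nu'\in\mathcal N$.
Given $U\in\R^{k\times d}$ with unit rows $u_1,\ldots,u_k$, we define
\begin{equation}
\label{eq.B}
B:=\sum_{\nu\in\mathcal N}(U\nu)(U\nu)^*.
\end{equation}
This matrix is positive semidefinite, with diagonal entries at most $1$.

In the next two lemmas, $F=\sum_jG_j(\langle u_j,\cdot\rangle)$ for real polynomials $G_j$, the point $x$ is a unit vector in $\mathcal E^\perp$, and $\Pi$ is the orthogonal projection onto $\mathcal E^\perp\cap x^\perp$.
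We abbreviate
\[
\gamma_{j,\ell}:=G_j^{(\ell+1)}(\langle u_j,x\rangle)\,\Pi u_j\in\R^d.
\]

\begin{lemma}
\label{lem.derivatives}
Suppose $F=\mathsf H_th$ on $S^{d-1}$ for some polynomial $h$.
Then for every $\ell\geq0$,
\[
\sum_{j,l\in[k]}(B_{jl})^\ell\,\langle\gamma_{j,\ell},\gamma_{l,\ell}\rangle
\leq\ell!\,t^{-\ell}\,\|h\|_{\Lip}^2.
\]
\end{lemma}

\begin{proof}
We start with a standard semigroup estimate; compare~\cite{DG}.
The rotation fields $R_{ab}:=y_a\partial_b-y_b\partial_a$ commute with $\Delta=\sum_{a<b}R_{ab}^2$.
Let $R^\ell h$ denote the array of all $\ell$-fold derivatives of $h$ along these fields, and note that $\|Rh\|=\|\nabla h\|$ on the sphere.
The functions
\[
\phi_\ell(s):=\mathsf H_s\big(\|R^\ell\mathsf H_{t-s}h\|^2\big)(x),\qquad s\in[0,t],
\]
are nonnegative and satisfy $\phi_\ell'=\phi_{\ell+1}$.
Taylor's theorem gives $\phi_1(t)\geq t^\ell\phi_{\ell+1}(0)/\ell!$, and so
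\begin{equation}
\label{eq.HS}
\|R^{\ell+1}F(x)\|^2\leq\ell!\,t^{-\ell}\,\|h\|_{\Lip}^2.
\end{equation}

For $w\in\CC^d$ with $w^\top x=0$, consider the field $R_w:=(x^\top y)\partial_w-(w^\top y)\partial_x$.
It is the combination of the fields $R_{ab}$ with coefficients $x_aw_b-x_bw_a$, and this coefficient vector depends isometrically on $w$.
If $w\in\mathcal N$ or $w\in\mathcal E^\perp\cap x^\perp$, then $R_w=\partial_w$ at every point of $x+\operatorname{span}_\CC\mathcal N$.
For $w\in\mathcal N$, the field is also tangent to this affine space.
Thus, for $\nu_1,\ldots,\nu_\ell\in\mathcal N$ and $w\in\mathcal E^\perp\cap x^\perp$,
\[
R_{\nu_1}\cdots R_{\nu_\ell}R_wF(x)
=\partial_{\nu_1}\cdots\partial_{\nu_\ell}\partial_wF(x)
=\sum_{j=1}^k(u_j^\top\nu_1)\cdots(u_j^\top\nu_\ell)\,\langle\gamma_{j,\ell},w\rangle.
\]
Sum the squared moduli over $\mathcal N^\ell$ and over $w$ in an orthonormal basis of $\mathcal E^\perp\cap x^\perp$.
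The result is the left-hand side of the lemma, and Bessel's inequality bounds it by \eqref{eq.HS}.
\end{proof}

Here is our integral combination.
We perturb the argument of each $G_j$, and then use a Taylor polynomial to extrapolate back.

\begin{lemma}
\label{lem.integral}
Let $\zeta\in\CC^k$ be a circularly symmetric Gaussian vector with $\E\zeta\zeta^*=\sigma^2\Gamma$, and put
\[
\mathcal T:=\sum_{j=1}^k\sum_{\alpha=0}^D\frac{(-\zeta_j)^\alpha}{\alpha!}\,G_j^{(\alpha+1)}\big(\langle u_j,x\rangle+\zeta_j\big)\,\Pi u_j.
\]
Then $\E\mathcal T=\Pi\nabla F(x)$, and
\[
\E\|\mathcal T-\E\mathcal T\|^2
\leq\sum_{\ell>D}\frac{(4\sigma^2)^\ell}{\ell!}\sum_{j,l\in[k]}(\Gamma_{jl})^\ell\,\langle\gamma_{j,\ell},\gamma_{l,\ell}\rangle.
\]
\end{lemma}

\begin{proof}
Expanding in powers of $\zeta_j$ gives the finite sum
\[
\mathcal T=\sum_{\ell\geq0}\frac{c_\ell}{\ell!}\sum_{j=1}^k\zeta_j^\ell\,\gamma_{j,\ell},
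\qquad
c_\ell:=\sum_{\alpha=0}^{D}(-1)^\alpha\binom\ell\alpha.
\]
Here $c_0=1$, $c_1=\cdots=c_D=0$, and $|c_\ell|\leq2^\ell$.
By Wick's formula, $\E\,\zeta_j^\ell\,\overline{\zeta_l}^{\,\ell'}$ equals $\ell!\,(\sigma^2\Gamma_{jl})^\ell$ if $\ell=\ell'$, and it vanishes otherwise.
Both claims follow.
\end{proof}

\subsection{Polynomial families}

The following lemma needs no bound on the parameters.
It rests on a tensor power trick, as in Barvinok~\cite{Barvinok}; see Zhang and Kileel~\cite{ZK} for norming sets of polynomial images.

\begin{lemma}
\label{lem.norming}
Given a polynomial map $\Phi\colon\R^b\to\R^N$ of degree at most $D\geq2$, let $Z_\Phi(z)$ denote the least $Z\geq0$ such that $|\langle\Phi(\vartheta),z\rangle|\leq Z\|\Phi(\vartheta)\|$ for all $\vartheta\in\R^b$.
For standard Gaussian $z$, it holds that
\[
\E\exp\big(Z_\Phi(z)^2/64\big)\leq D^{5b}.
\]
In particular, $\E Z_\Phi(z)^2\leq Cb\log D$.
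\end{lemma}

\begin{proof}
We may assume $\Phi\neq0$.
Let $\Omega$ be the closure of the set of unit vectors $\Phi(\vartheta)/\|\Phi(\vartheta)\|$, and put $m:=bD$.
Counting monomials in $\vartheta$, the tensors $\{v^{\otimes m}\}_{v\in\Omega}$ span a space of dimension
\[
r\leq\binom{b+mD}{b}\leq\big(e(1+D^2)\big)^b\leq\min\{D^{4b},4^m\}.
\]
Select $v_1,\ldots,v_r\in\Omega$ whose tensor powers span a parallelepiped of maximal volume.
By Cramer's rule, each $v^{\otimes m}$ with $v\in\Omega$ is a combination of these with coefficients in $[-1,1]$.
Pairing with $z^{\otimes m}$ gives $Z_\Phi(z)\leq4\max_l|\langle v_l,z\rangle|$.
The expectation is therefore at most $\sqrt2\,r$.
\end{proof}

\section{A covariance that respects cancellation}
\label{sec.covariance}

Lemmas~\ref{lem.derivatives} and~\ref{lem.integral} call for a covariance $\Gamma$ whose high entrywise powers are dominated by those of $B$.
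At the same time, $\Gamma$ must be large enough to hide $U$, and it must have a short description.
In this section, we meet all three demands.

We write $\circ$ for the entrywise product.
We repeatedly use two consequences of the Schur product theorem for Hermitian positive semidefinite matrices.
First, $\circ$ is monotone in each factor.
Second, $P\preceq Q+\epsilon I$ implies $P\circ R\preceq Q\circ R+\epsilon(\max_jR_{jj})I$.

Put $\tau:=d^{-1/100}$.
Throughout this section, we assume
\begin{equation}
\label{eq.regime}
d\geq d_0,\qquad 2\leq p\leq\tau^{-1/2},\qquad k\leq d^p,\qquad\tau\leq\rho\leq\tfrac12,
\end{equation}
where $p$ is an integer and $d_0$ is a large absolute constant.
We set
\[
\eta:=\tau^5,\qquad q:=1000p,\qquad\epsilon:=d^{-3p},\qquad\beta:=8\rho^{-2},\qquad m:=\lceil d/\beta\rceil.
\]
Then $\tau^q=d^{-10p}$, and both $q$ and $13p\log d$ are at most $1/\tau$.

We define a \textbf{random frame} $\mathcal N=\mathcal N_1\cup\mathcal N_2$ as follows.
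Let $e_1,\ldots,e_d$ be the columns of a Haar-distributed member of $\operatorname{SO}(d)$.
Take $d_1\in\{2m,2m+1\}$ so that $d-d_1$ is even, and put
\[
\mathcal E_1:=\operatorname{span}\{e_1,\ldots,e_{d_1}\},
\qquad
\mathcal N_1:=\big\{(e_{2a-1}+\mathrm ie_{2a})/\sqrt2\big\}_{a=1}^m.
\]
Split the remaining basis vectors into consecutive pairs.
Independently, each pair $\{e,e'\}$ contributes $(e+\mathrm ie')/\sqrt2$ to $\mathcal N_2$ with probability $\rho^2/2$, contributes $(e-\mathrm ie')/\sqrt2$ with probability $\rho^2/2$, and otherwise contributes nothing.
Then $\E\dim\mathcal E\leq2\rho^2d$, and $\dim\mathcal E>d/2$ has probability at most $e^{-cd}$.
In that exceptional case, we replace $\mathcal N$ by the empty frame.

\begin{theorem}
\label{thm.covariance}
Assume \eqref{eq.regime}.
Let $U$ be a random $k\times d$ matrix with unit rows that takes finitely many values and is independent of the random frame.
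Obtain $U'$ by projecting the rows of $U$ onto $\mathcal E_1^\perp$, and put $A':=U'U'^\top$.
There exist
\begin{itemize}
\item
a label $\mathsf s$, determined by $U$ and the random choices above, that takes at most $e^{kd}$ values, and
\item
a real positive definite $k\times k$ matrix $\Gamma$, determined by $\mathsf s$,
\end{itemize}
such that $\E\tr(\Gamma^{-1}A')\leq3k$.
Furthermore, with probability at least $1-1/d$, it holds that $\min_jB_{jj}\geq1/(2\beta)$ and
\begin{equation}
\label{eq.domination}
\Gamma^{\circ\ell}\preceq(C\beta)^\ell\big(B^{\circ\ell}+\epsilon I\big)
\qquad\forall\,\ell\geq2q^2.
\end{equation}
\end{theorem}

Our proof uses three standard results.

\begin{proposition}\
\label{prop.tools}
\begin{itemize}
\item[(a)]
\textup{(Johnson and Lindenstrauss~\cite{JL})}
For $N\geq2$ and $0<\delta<1$, any $N$ vectors of norm at most $1$ can be replaced by vectors in dimension at most $C\delta^{-2}\log N$ while changing each entry of their Gram matrix by at most $\delta$.
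\item[(b)]
\textup{(see~\cite{Ledoux})}
A $1$-Lipschitz function on $S^{d-1}$, or on $\operatorname{SO}(d)$ with the Frobenius metric, deviates from its mean by more than $\delta$ with probability at most $Ce^{-cd\delta^2}$.
\item[(c)]
\textup{(Theorem~1.1 in~\cite{Tropp})}
If independent $k\times k$ Hermitian matrices satisfy $0\preceq Y_a\preceq RI$ and $\sum_a\E Y_a=\mu I$, then $\sum_aY_a\succeq\frac\mu2I$ with probability at least $1-ke^{-\mu/(8R)}$.
\end{itemize}
\end{proposition}

\subsection{An approximate solution}

The Gram matrix $A:=UU^\top$ may have many large entries, and we cannot afford to record them all precisely.
We first replace $A$ by a matrix $\Lambda\preceq I$, which necessarily has few large entries.
To do so, we reveal coarse information until the conditional mean of $A$ stabilizes.
This is in the spirit of the conditioning arguments in correlation rounding~\cite{BRS}.

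\begin{lemma}
\label{lem.tests}
Put $T:=\lceil\eta^{-4}\rceil$.
There exist a function $\mathsf s_1$ of $U$ with at most $\exp(Ck\tau^{-36})$ values, real matrices $0\preceq\Sigma\preceq\Lambda\preceq I$ determined by $\mathsf s_1$, and vectors $\{v_{r,j}\}_{0\leq r<T,\,j\in[k]}$ in the unit ball of $\R^d$ determined by $U$, such that
\begin{equation}
\label{eq.trace}
\E\tr\big((\Lambda+\eta I)^{-1}A\big)\leq2k.
\end{equation}
Furthermore, with probability at least $1-2k\cdot2^{-1/(3\eta)}$, it holds for all $j,l\in[k]$ that
\begin{equation}
\label{eq.tests}
\bigg|\frac1T\sum_r\langle v_{r,j},u_l\rangle-\Lambda_{jl}\bigg|\leq8\eta,
\qquad
\bigg|\frac1T\sum_r\langle v_{r,j},v_{r,l}\rangle-\Sigma_{jl}\bigg|\leq8\eta.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.tools}(a) and rounding to a net, there is a fixed list of at most $\exp(Ck\eta^{-3}\log(2k))$ matrices that approximates every Gram matrix of $2k$ vectors in the unit ball to within $\eta$ in each entry.

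We reveal information about $U$ in rounds $r=0,\ldots,T-1$.
Let $\E_r$ denote expectation conditioned on what is revealed before round $r$, and put
\[
A_r:=\E_rA,\qquad Q_r:=(I+A_r)^{-1}.
\]
Let $v_{r,j}$ be the $j$th row of $Q_rU$ if that row has norm at most $1$, and let $v_{r,j}:=0$ otherwise.
In round $r$, we reveal which rows were replaced by $0$, along with the first member of our list that approximates the Gram matrix of $\{v_{r,j}\}_j\cup\{u_j\}_j$.
The label $\mathsf s_1$ records all $T$ rounds, so it has the claimed number of values.
Define
\[
\Lambda:=\frac1T\sum_r(I-Q_r),\qquad\Sigma:=\frac1T\sum_r(Q_r-Q_r^2).
\]
Since $I-Q_r=A_r(I+A_r)^{-1}$, we have $\tr((I-Q_r+\eta I)^{-1}A_r)\leq\tr(I+A_r)=2k$.
Then \eqref{eq.trace} follows from the operator convexity of inversion and the tower property.

For \eqref{eq.tests}, put $H:=I+A_{r+1}$ and $E_r:=Q_r-Q_{r+1}$.
Call round $r$ \textbf{bad} for $j$ if $(E_rHE_r)_{jj}>\eta^2$, and \textbf{good} otherwise.
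Since $E_rHE_r=Q_rHQ_r-2Q_r+Q_{r+1}$ and $\E_rH=Q_r^{-1}$, we have
\[
\E_r(E_rHE_r)=\E_rQ_{r+1}-Q_r.
\]
The diagonal entries of $Q_r$ stay in $[0,1]$.
Thus, conditioned on the history at any stopping time, the expected number of remaining bad rounds for $j$ is at most $\eta^{-2}$.
By Markov's inequality, another $\lceil2\eta^{-2}\rceil$ bad rounds occur with conditional probability at most $\frac12$.
Iterate this $\lfloor1/(3\eta)\rfloor$ times and take a union bound.
With the stated probability, every $j$ has at most $\eta T$ bad rounds.

Now consider the identities
\[
E_rH=Q_rA_{r+1}-(I-Q_r),
\qquad
E_rHQ_r=Q_rA_{r+1}Q_r-(Q_r-Q_r^2).
\]
We apply Cauchy--Schwarz in the inner product defined by $H$.
In this inner product, standard basis vectors have norm $\sqrt2$, and columns of $Q_{r+1}$ have norm at most $1$.
If $r$ is good for $j$, then the $j$th column of $E_r$ has norm at most $\eta$, and so that of $Q_r$ has norm at most $2$.
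Therefore,
\begin{align*}
\big|(Q_rA_{r+1})_{jl}-(I-Q_r)_{jl}\big|&\leq2\eta&&\text{if $r$ is good for $j$},\\
\big|(Q_rA_{r+1}Q_r)_{jl}-(Q_r-Q_r^2)_{jl}\big|&\leq2\eta&&\text{if $r$ is good for $j$ and $l$}.
\end{align*}
In particular, if $r$ is good for $j$, then $\E_{r+1}(Q_rAQ_r)_{jj}\leq\frac14+2\eta<1$.
Since round $r$ reveals whether $(Q_rAQ_r)_{jj}>1$, row $j$ was not replaced by $0$.
Thus, in the two cases above, $(Q_rA_{r+1})_{jl}$ and $(Q_rA_{r+1}Q_r)_{jl}$ are the conditional means of $\langle v_{r,j},u_l\rangle$ and $\langle v_{r,j},v_{r,l}\rangle$, respectively.
These inner products were revealed to within $\eta$, so they are within $2\eta$ of their conditional means.
Overall, each good round contributes an error of at most $4\eta$ to \eqref{eq.tests}, and at most $2\eta T$ other rounds contribute at most $2$ each.
\end{proof}

\subsection{From approximate to precise, and proof of Theorem~\ref{thm.covariance}}

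Lemma~\ref{lem.tests} will give a version of \eqref{eq.domination} with error $\tau$, which is far larger than $\epsilon$.
It will also single out a sparse set of entries of $A'$.
Recording these entries precisely lets us raise the error to a high power.

\begin{proof}[Proof of Theorem~\ref{thm.covariance}]
Call an event \textbf{likely} if its complement has probability $o(1/d)$, uniformly under \eqref{eq.regime}.
For example, \eqref{eq.tests} is likely, and so is $\mathcal N\neq\varnothing$.
We work on the intersection of a bounded number of likely events.
Write $B=B_1+B_2$ for the contributions of $\mathcal N_1$ and $\mathcal N_2$ to \eqref{eq.B}.

\medskip\noindent
\textit{Step 1: A localizing matrix.}
For $w\in\R^d$, put $\hat w:=\sqrt{d/m}\,(\nu^*w)_{\nu\in\mathcal N_1}\in\CC^m$.
For $w$ and $w'$ in the unit ball, $\hat w^*\hat w'$ is a $2\beta$-Lipschitz function on $\operatorname{SO}(d)$ with mean $\langle w,w'\rangle$.
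By Proposition~\ref{prop.tools}(b), it is likely that $w\mapsto\hat w$ preserves all inner products among the vectors $u_j$ and $v_{r,j}$ to within $\eta$.
Let $\Psi$ and $\Upsilon$ be the matrices whose $j$th columns are
\[
\Big(T^{-1/2}\bigoplus_r\hat v_{r,j}\Big)^{\otimes q}
\qquad\text{and}\qquad
\Big(T^{-1/2}\bigoplus_r\hat u_j\Big)^{\otimes q},
\]
respectively, and define
\[
X:=\Psi^*\Upsilon,\qquad M:=(\Psi^*\Psi+\tau I)^{-1},\qquad W:=X^*MX.
\]
By \eqref{eq.tests}, each $X_{jl}$ is the $q$th power of a number within $9\eta$ of $\Lambda_{jl}$.
Since $\|\Lambda\|\leq1$, each row and column of $\Lambda$ has at most $\tau^{-2}$ entries of modulus greater than $\tau$.
At these entries, $|X_{jl}-(\Lambda_{jl})^q|\leq18q\eta$.
At all others,
\begin{equation}
\label{eq.small entries}
|X_{jl}|\leq(\tau+9\eta)^q\leq2\tau^q.
\end{equation}
Bounding absolute row and column sums gives $\|X-\Lambda^{\circ q}\|\leq18q\eta\tau^{-2}+3k\tau^q\leq\tau$.
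The same argument gives $\|\Psi^*\Psi-\Sigma^{\circ q}\|\leq\tau$.
Since $\Sigma^{\circ q}\preceq\Lambda^{\circ q}\preceq I$, it follows that
\[
M^{-1}\preceq\Lambda^{\circ q}+2\tau I,\qquad\tfrac12I\preceq M\preceq\tau^{-1}I,\qquad\|W\|\leq4/\tau.
\]
Expanding $(X-M^{-1})^*M(X-M^{-1})\succeq0$ gives $W\succeq X+X^*-M^{-1}\succeq\Lambda^{\circ q}-4\tau I$.
Meanwhile, $\Psi M\Psi^*\preceq I$ gives $W\preceq\Upsilon^*\Upsilon=(\frac dmB_1)^{\circ q}$.
Thus,
\begin{equation}
\label{eq.sandwich}
(\Lambda+\eta I)^{\circ q}\preceq W+5\tau I,
\qquad
W\preceq(\beta B)^{\circ q}.
\end{equation}
The diagonal entries of $\frac dmB_1$ are within $\eta$ of $1$.
This gives $B_{jj}\geq1/(2\beta)$ and $(W_{jj})^q\leq(1+\eta)^{q^2}\leq2$.

\medskip\noindent
\textit{Step 2: Comparing $A'$ with $B$.}
We claim it is likely that
\begin{equation}
\label{eq.chernoff}
A'\circ W\preceq\beta B\circ W+\epsilon I.
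\end{equation}
Condition on $U$ and $e_1,\ldots,e_{d_1}$, which determine $U'$ and $W$.
Let $\mathcal L_j\leq\mathcal E_1^\perp$ be the span of the rows $u'_l$ of $U'$ for which $|\Lambda_{jl}|>\tau$.
Then $\dim\mathcal L_j\leq\tau^{-2}$, and each remaining basis vector is uniform in the unit sphere of $\mathcal E_1^\perp$.
By Proposition~\ref{prop.tools}(b), it is likely that each of them projects onto each $\mathcal L_j$ with norm at most $\tau^{10}$.
Condition on such a basis.

Take any candidate $\nu$ for $\mathcal N_2$, and put $y:=U\nu=U'\nu$.
Given $a\in\CC^k$, put $\xi_j:=\sum_lX_{jl}a_lu_l'$.
Our bounds on $M$ give
\[
a^*(yy^*\circ W)a\leq\tau^{-1}\sum_j|\nu^*\xi_j|^2,
\qquad
a^*(A'\circ W)a\geq\frac12\sum_j\|\xi_j\|^2.
\]
By \eqref{eq.small entries}, $\xi_j$ is within $2\tau^q\sqrt k\,\|a\|$ of the complex span of $\mathcal L_j$.
Hence $|\nu^*\xi_j|^2\leq2\tau^{20}\|\xi_j\|^2+8k\tau^{2q}\|a\|^2$.
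Since $2k^2\tau^{2q}\leq\tau^{20}\epsilon$, we obtain
\[
yy^*\circ W\preceq4\tau^{19}V,\qquad V:=A'\circ W+\epsilon I.
\]
The matrix $B_2\circ W$ is a sum of independent terms, each either $0$ or of this form, and its mean is $\frac{\rho^2}2A'\circ W$.
Add $\frac{\rho^2}{2}\epsilon I$ in small deterministic pieces, conjugate by $V^{-1/2}$, and apply Proposition~\ref{prop.tools}(c).
With probability at least $1-k\exp(-\tau^{-17}/64)$, we get $B_2\circ W+\frac{\rho^2}2\epsilon I\succeq\frac{\rho^2}4V$.
This implies \eqref{eq.chernoff}.

\medskip\noindent
\textit{Step 3: The label and the covariance.}
Since $\|W\|\leq4/\tau$, the set $\mathcal G:=\{(j,l):|W_{jl}|>\tau\}$ has at most $16k\tau^{-4}$ members.
Let $\mathsf s_2$ record $\mathcal G$, along with the entries of $A'$ on $\mathcal G$ rounded down to multiples of $\tau^q$.
If one of our likely events fails, let $\mathsf s_2$ be a special symbol instead.
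Then $\mathsf s_2$ takes at most $\exp(Ck\tau^{-5})$ values, so $\mathsf s:=(\mathsf s_1,\mathsf s_2)$ takes at most $e^{kd}$.
Define
\[
\Gamma':=\E[A'\mid\mathsf s]+\tau^qI,
\qquad
\Gamma:=\big((\Lambda+\eta I)^{-1}+(\Gamma')^{-1}\big)^{-1}.
\]
Since $A'\preceq A$, the bound \eqref{eq.trace} gives $\E\tr(\Gamma^{-1}A')\leq2k+k$.
Also, $\Gamma\preceq\Gamma'$ and $\Gamma\preceq\Lambda+\eta I\preceq2I$.

Return to the likely events.
The entries of $\Gamma'-A'$ have modulus at most $2\tau^q$ on $\mathcal G$, and at most $3$ elsewhere.
The entries of $W^{\circ q}$ have modulus at most $2$ on $\mathcal G$, and at most $\tau^q$ elsewhere.
Thus $\|(\Gamma'-A')\circ W^{\circ q}\|\leq4k\tau^q\leq\epsilon$.
Together with \eqref{eq.chernoff}, this gives $\Gamma\circ W^{\circ q}\preceq\beta B\circ W^{\circ q}+3\epsilon I$.
Since $\Gamma_{jj}\leq\beta$ and $B_{jj}\leq1$, induction yields
\begin{equation}
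\label{eq.swap}
\Gamma^{\circ r}\circ W^{\circ q}\preceq\beta^r\big(B^{\circ r}\circ W^{\circ q}+3r\epsilon I\big)
\qquad\forall\,r\geq0.
\end{equation}

\medskip\noindent
\textit{Step 4: Raising the error to a power.}
By \eqref{eq.sandwich}, we have $\Gamma^{\circ q}\preceq W+5\tau I$.
Hence there is a contraction that sends $(W^{1/2}a,\sqrt{5\tau}\,a)$ to $(\Gamma^{\circ q})^{1/2}a$ for every $a\in\CC^k$.
This splits $(\Gamma^{\circ q})^{1/2}$ as $Y_1+Y_2$, with $Y_1^*Y_1\preceq W$ and $E:=Y_2^*Y_2\preceq5\tau I$.
Consequently,
\[
\Gamma^{\circ q}\preceq2(W+E),
\qquad
E\preceq2(\Gamma^{\circ q}+W),
\qquad
W+E\preceq3\big(\Gamma^{\circ q}+(\beta B)^{\circ q}\big).
\]
Take $\ell\geq2q^2$.
Every term in the expansion of $(W+E)^{\circ2q}$ has at least $q$ factors of the same kind, and so
\[
\Gamma^{\circ\ell}\preceq16^q\,\Gamma^{\circ(\ell-2q^2)}\circ(W+E)^{\circ q}\circ\big(W^{\circ q}+E^{\circ q}\big).
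\]
Since $E^{\circ q}\preceq5^q\epsilon I$, and since $\Gamma$, $W$ and $E$ have diagonal entries at most $2$, the part with $E^{\circ q}$ is at most $C^\ell\epsilon I$.
The part with $W^{\circ q}$ is at most $48^q$ times a sum of $2^q$ terms
\[
(\beta B)^{\circ(\ell-q^2-r)}\circ\Gamma^{\circ r}\circ W^{\circ q},
\qquad 0\leq r\leq\ell-q^2.
\]
By \eqref{eq.swap} and \eqref{eq.sandwich}, each such term is at most $\beta^\ell(B^{\circ\ell}+3\ell\epsilon I)$.
This proves \eqref{eq.domination}.
\end{proof}

\section{Gaussian widths and proof of Theorem~\ref{thm.complexity}}
\label{sec.width}

Fix $d$, $p$, $k$ and $\kappa$ as in Theorem~\ref{thm.complexity}, and write $\mathcal F:=\mathcal F(k,\kappa)$.
We first treat one smoothing scale at a time.
The change of measure at the end of the proof follows the information-theoretic approach to selection bias of Russo and Zou~\cite{RZ}.

\begin{lemma}
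\label{lem.width}
Take $\rho=2^{-s}$ for an integer $s\geq1$.
There is a zonal average $\mathsf B_s$ of radius at most $C\rho$, whose range consists of polynomials, such that for all $x_1,\ldots,x_n\in S^{d-1}$ and standard Gaussian $z=(z_i)\in(\R^d)^n$,
\[
\E\sup_{f\in\mathcal F}\sum_{i=1}^n\langle\nabla\mathsf B_sf(x_i),z_i\rangle
\leq C\sqrt{\frac{nkd}{\rho}\log\frac p\rho}.
\]
\end{lemma}

\begin{proof}
Put $t:=\rho^2/d$.
For $f=\sum_jf_j\in\mathcal F$, Lemma~\ref{lem.jackson} gives $\mathsf H_t\mathsf J_\rho f_j=G_j(\langle u_j,\cdot\rangle)$ for a polynomial $G_j$ of degree at most $d/\rho$.
Put $F:=\mathsf H_t\mathsf J_\rho f$.
Let $\vartheta\in\R^b$ list the directions $u_j$ and the coefficients of the polynomials $G_j$, so that $b\leq3kd/\rho$.

Suppose first that \eqref{eq.regime} fails.
Then $\log d\leq C\log(p/\rho)$.
The vector $(\nabla F(x_i))_i$ has norm at most $\sqrt n$, and it is a polynomial in $\vartheta$ of degree at most $d/\rho+1$.
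By Lemma~\ref{lem.norming}, we may take $\mathsf B_s:=\mathsf H_t\mathsf J_\rho$.

Now assume \eqref{eq.regime}, and draw the random frame independently of $z$.
Let $P$ be the orthogonal projection onto $(\mathcal E+\mathcal E_1)^\perp$.
Its rank is at least $d/2-1$, and its expected corank is at most $C\rho^2d$.
Define
\[
\bar x:=\frac{Px}{\|Px\|},\qquad\mathsf Ah(x):=\E h(\bar x),\qquad\mathsf B_s:=\mathsf A\mathsf H_t\mathsf J_\rho.
\]
The law of $P$ is rotation invariant.
Thus $\mathsf A$ is a zonal average with $\E\sin^2\theta\leq C\rho^2$ and $\theta\leq\frac\pi2$, and so $\mathsf B_s$ has radius at most $C\rho$.
Given that $P$ has rank $d'$, the mean of $\|Px\|^{-2}$ is $(d-2)/(d'-2)\leq3$.
This bound also justifies differentiating under the expectation:
\[
\nabla\mathsf AF(x)=\E\big[\,\|Px\|^{-1}P\,\nabla F(\bar x)\,\big].
\]

By separability and monotone convergence, we may replace $\mathcal F$ by a finite subset, with one representation fixed for each member.
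Let $f$ attain the supremum.
Then $F$, $\vartheta$ and the matrix $U$ of directions are functions of $z$, and so they are independent of the frame.
Our task is to bound $\E\langle g,z\rangle$, where
\[
g:=\big(\|Px_i\|^{-1}P\,\nabla F(\bar x_i)\big)_{i=1}^n.
\]
Apply Theorem~\ref{thm.covariance} to $U$, and let $\mathcal A$ be the event of probability at least $1-1/d$ that it provides.
For a fixed frame, $g$ is a polynomial in $\vartheta$ of degree at most $d^2$, and $\|g\|^2\leq\sum_i\|Px_i\|^{-2}$.
By Cauchy--Schwarz and Lemma~\ref{lem.norming},
\begin{equation}
\label{eq.failure}
\E\big[\langle g,z\rangle\mathbf 1_{\mathcal A^c}\big]\leq d^{-1/2}\cdot C\sqrt{nb\log d}\leq C\sqrt{nb}.
\end{equation}

To treat $\mathcal A$, we perturb the directions.
Conditioned on everything so far, let $\Xi\in\CC^{k\times d}$ have independent circularly symmetric Gaussian columns with covariance $\sigma^2\Gamma$.
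Here $\sigma^2:=c_0t/\beta^2$ for a small absolute constant $c_0>0$.
Let $\tilde u_j$ denote the rows of $\tilde U:=U'+\Xi$.
With $D:=2q^2$, define $\Phi=(\Phi_i)_{i=1}^n$ by
\[
\Phi_i(\vartheta):=\|Px_i\|^{-1}\operatorname{Re}\sum_{j=1}^k\sum_{\alpha=0}^D
\frac{\big((u_j-\tilde u_j)^\top\bar x_i\big)^\alpha}{\alpha!}\,
G_j^{(\alpha+1)}\big(\tilde u_j^\top\bar x_i\big)\,P\Pi_iu_j,
\]
where $\Pi_i$ projects onto $\mathcal E^\perp\cap\bar x_i^\perp$.
Once the frame and $\tilde U$ are fixed, $\Phi$ is a polynomial map in $\vartheta$ of degree at most $D+2$, which depends only on $p$.

Since $\bar x_i\perp\mathcal E_1$, we have $\tilde U\bar x_i=U\bar x_i+\Xi\bar x_i$, and $\Xi\bar x_i$ has covariance $\sigma^2\Gamma$.
Thus Lemma~\ref{lem.integral} applies at $\bar x_i$.
Since $P\Pi_i\nabla F(\bar x_i)=P\nabla F(\bar x_i)$, it gives $\E_\Xi\Phi(\vartheta)=g$.
For the variance, apply Lemma~\ref{lem.derivatives} to $F$, and also to each of its $k$ summands separately.
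On $\mathcal A$, the latter gives $\|\gamma_{j,\ell}\|^2\leq(2\beta)^\ell\ell!\,t^{-\ell}\kappa^2$.
By \eqref{eq.domination} and $\epsilon k\kappa^2\leq1$, we get for every $\ell>D$ that
\[
\sum_{j,l}(\Gamma_{jl})^\ell\langle\gamma_{j,\ell},\gamma_{l,\ell}\rangle
\leq(C\beta)^\ell\big(1+\epsilon k\kappa^2(2\beta)^\ell\big)\,\ell!\,t^{-\ell}
\leq\ell!\,\big(C\beta^2/t\big)^\ell.
\]
For small $c_0$, the series in Lemma~\ref{lem.integral} is therefore at most $1$.
Since $\|\nabla F\|\leq1$, it follows that $\E[\|\Phi(\vartheta)\|^2\mathbf 1_{\mathcal A}]\leq6n$.
The event $\mathcal A$ does not depend on $\Xi$, and so
\begin{equation}
\label{eq.success}
\E\big[\langle g,z\rangle\mathbf 1_{\mathcal A}\big]
=\E\big[\langle\Phi(\vartheta),z\rangle\mathbf 1_{\mathcal A}\big]
\leq\sqrt{6n}\,\big(\E Z_\Phi(z)^2\big)^{1/2}.
\end{equation}

It remains to account for the dependence between $\Phi$ and $z$.
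Let $\mathbb P$ be the joint law of $z$, the random choices defining the frame, $\mathsf s$ and $\tilde U$.
Let $\mathbb Q$ give the first two the same law, but draw $(\mathsf s,\tilde U)$ independently of them.
Specifically, $\mathsf s$ is uniform over its values, and given $\mathsf s$, the columns of $\tilde U$ are independent circularly symmetric Gaussians with covariance $\Gamma/d$.
Since $\sigma^2d=c_0\rho^6/64\leq1$, the formula for the relative entropy of Gaussians gives
\[
\operatorname{KL}(\mathbb P\,\|\,\mathbb Q)
\leq kd+d\,\E\tr(\Gamma^{-1}A')+kd\log\frac1{\sigma^2d}
\leq Ckd\log\frac1\rho.
\]
Under $\mathbb Q$, the map $\Phi$ is independent of $z$, so Lemma~\ref{lem.norming} applies.
The Donsker--Varadhan inequality $\E_{\mathbb P}Y\leq\operatorname{KL}(\mathbb P\,\|\,\mathbb Q)+\log\E_{\mathbb Q}e^Y$ then gives
\[
\frac1{64}\,\E Z_\Phi(z)^2\leq Ckd\log\frac1\rho+5b\log(D+2)\leq C\,\frac{kd}\rho\log\frac p\rho.
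\]
Combining this with \eqref{eq.failure} and \eqref{eq.success} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.complexity}]
The expectation is convex in $\lambda$, so we may assume $\lambda\in\{\pm1\}^n$.
Let $\mathsf B_0f:=\int f\,d\omega$, which is a zonal average of radius $\frac\pi2$.
Zonal averages preserve the integral, and so for every $N\geq1$,
\[
I-\mathsf B_0
=I-\mathsf B_0\mathsf B_1\cdots\mathsf B_N
=(I-\mathsf B_N)+\sum_{s=1}^{N}(I-\mathsf B_{s-1})\,\mathsf B_s\,(\mathsf B_{s+1}\cdots\mathsf B_N).
\]
The first term contributes at most $Cn2^{-N}$.
For the others, recall that $\mathsf B_{s+1}\cdots\mathsf B_N$ maps $\mathcal F$ into itself.
Apply Lemma~\ref{lem.rotation} with $\mathcal H=\mathsf B_s\mathcal F$ and $\mathsf T=\mathsf B_{s-1}$, and then apply Lemma~\ref{lem.width}.
Letting $N\to\infty$, we conclude that
\[
\E\sup_{f\in\mathcal F}\sum_{i=1}^n\lambda_i\Big(f(x_i)-\int f\,d\omega\Big)
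\leq C\sum_{s=1}^\infty\frac{2^{-s}}{\sqrt d}\sqrt{2^snkd\log(2^sp)}
\leq C\sqrt{nk\log p}.
\qedhere
\]
\end{proof}

\end{document}
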